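\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Varieties of monadic MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We axiomatize every variety of monadic MV-algebras by equations
attached to finite diagrams. Using finite trees, we then classify, with
explicit generators, all varieties which omit the algebra of continuous
functions from $[0,1]$ into itself. It follows that a variety whose
MV-reducts lie in a proper variety of MV-algebras is finitely based and
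decidable, whereas there is a continuum of varieties already in width two.
\end{abstract}

\maketitle

\section{Introduction}

Monadic MV-algebras go back to Rutledge's thesis \cite{Ru}. They are
MV-algebras with an operator $\forall$, the typical example being the
algebra $[0,1]^X$ in which $\forall f$ is the constant function with
value $\inf f$. They form the equivalent algebraic semantics of the
S5-modal \L ukasiewicz logic, that is, of the one-variable fragment of
\L ukasiewicz predicate logic \cite{Ru,CCDR1,CCDR2}. Thus the
subvarieties of the variety $\mathcal{MMV}$ of monadic MV-algebras
correspond to the axiomatic extensions of this logic.

Two parts of the lattice of subvarieties are classical. If the MV-reducts
are Boolean, we obtain the varieties of monadic Boolean algebras,
determined by Scroggs \cite{Sc} and Monk \cite{Mo}. If $\forall$ is the
identity, we obtain the varieties of MV-algebras, determined by Komori
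\cite{Ko}. In both cases there are countably many varieties, and all of
them are finitely based. The problem is to find what becomes of these
theorems in $\mathcal{MMV}$. We recall the closest earlier work.

(1) The structure theory, with particular attention to the finite-valued
and the locally finite case, was developed in \cite{DG,BGL}.

(2) Cimadamore and D\'iaz Varela \cite{CD2} introduced the \emph{width}
of a monadic MV-algebra, and proved that the algebras of width at most
$k$ form the variety $\mathcal{MMV}_k$ generated by $[0,1]^k$. They
proposed a description of its subvarieties, and obtained some results in
infinite width. Their invariants for a subdirectly irreducible algebra
$\A$ are the width, the order and the rank of $\forall\A$, and a partition
associated with the Boolean elements. Example \ref{ex:two} shows that
these data do not determine the variety generated by $\A$.

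(3) Varieties whose MV-reducts lie in the variety generated by Chang's
algebra were studied in \cite{DGL}.

(4) The varieties $\mathcal{MMV}$ and $\mathcal{MMV}_k$ are generated as
quasivarieties by their finite members \cite{CDS}.

As far as we know, the number of subvarieties of $\mathcal{MMV}$ has not
been determined, and neither has the extent to which the finite basis
theorem survives. We settle both questions. Let $\mathcal{V}_M$ denote the
class of monadic MV-algebras whose MV-reduct belongs to a variety
$\mathcal{V}$. \emph{If $\mathcal{V}$ is a proper variety of MV-algebras,
then all subvarieties of $\mathcal{V}_M$ are finitely based and decidable.
On the other hand, $\mathcal{MMV}_2$ has $2^{\aleph_0}$ subvarieties.} We
also describe the lattices of subvarieties of all these $\mathcal{V}_M$ and
of all $\mathcal{MMV}_k$. Two new invariants are needed. One records which
integers divide the unit at the infinitesimal scale at which two points
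become indistinguishable. The other is connectedness.

Here is the plan of the paper. Section 2 fixes the tools. In Section 3 we
give canonical equations and a membership criterion for all varieties of
monadic MV-algebras. The idea of such normal forms comes from modal logic,
see \cite{Za}. In Section 4 we reduce the criterion to finite trees for the
varieties which omit the algebra $\mathbf{I}$ of continuous functions from
$[0,1]$ into itself, and in Section 5 we classify these varieties. Section
6 contains the finite basis theorem. In Section 7 we construct two
families of continuum many varieties. The first adapts an argument with
primes and infinitesimals from \cite{DKM}. The second comes from finite
graphs and lies above $\mathbf{I}$. For the varieties containing
$\mathbf{I}$ we have canonical axioms and the membership criterion, but we
do not give a list of generators.

\section{Preliminaries}

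Our references are \cite{BS} for universal algebra, \cite{CDM} for
MV-algebras and the functor $\Gamma$, and \cite{AF} for lattice-ordered
groups ($\ell$-groups). All groups are abelian, and \emph{ideal} of an
$\ell$-group means convex $\ell$-subgroup. We write $\Var(\mathcal{K})$ for
the variety generated by $\mathcal{K}$. Natural numbers include $0$, which
is the greatest element in the order of divisibility.

Let $\mathbf{S}_n=\Gamma(\Z,n)$ and
$\mathbf{S}_n^\omega=\Gamma(\Z\times_{\rm lex}\Z,(n,0))$. A nontrivial
MV-chain has \emph{rank} $n$ if its simple quotient is $\mathbf{S}_n$, and
rank $\infty$ if its simple quotient is infinite.

\begin{theorem}[\cite{Ko}, see also \cite{DL}]\label{komori}
Every variety of MV-algebras is finitely based. A class of nontrivial
chains generates the variety $\mathcal{MV}$ of all MV-algebras iff its
ranks have no finite bound. If they have a finite bound, then a nontrivial
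chain $\mathbf{L}$ is in the generated variety iff the rank of $\mathbf{L}$
is finite and divides the rank of a member of the class, this member being
infinite if $\mathbf{L}$ is.
\end{theorem}

\begin{definition}
A \emph{monadic MV-algebra} is an MV-algebra with a unary operation
$\forall$ such that
\begin{gather*}
\forall x\le x,\qquad \forall(x\wedge y)=\forall x\wedge\forall y,\qquad
\forall\neg\forall x=\neg\forall x,\\
\forall(\forall x\odot\forall y)=\forall x\odot\forall y,\quad
\forall(x\odot x)=\forall x\odot\forall x,\quad
\forall(x\oplus x)=\forall x\oplus\forall x.
\end{gather*}
We put $\exists x=\neg\forall\neg x$.
\end{definition}

The range $\forall\A$ of $\forall$ is a subalgebra of $\A$, and the two
algebras have isomorphic congruence lattices \cite{CCDR1}. Let
$\mathcal{F}$ be the class of all $\A$ such that $\forall\A$ is a
nontrivial chain. It contains the subdirectly irreducible algebras, so
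every variety is generated by its members in $\mathcal{F}$. The
\emph{rank} of $\A\in\mathcal{F}$ is the rank of $\forall\A$.

Let $\A\in\mathcal{F}$. By the equivalence theorem of \cite{CD1},
$\A=\Gamma(G,u)$ and $\forall\A=\Gamma(C,u)$ for an $\ell$-group $G$ with
strong unit $u$ and a totally ordered subgroup $C$, and $\forall$ extends to
$G$ so that
$$\forall f=\max\{c\in C:c\le f\},\qquad \forall(2f)=2\forall f .$$
The elements of $C$ are called \emph{constants}. We have
$\forall(f+c)=\forall f+c$ for $c\in C$. We also have
$\forall(nf)=n\forall f$, since $0\le\forall(ng)\le\forall(2^ng)=0$ for
$g=f-\forall f$. We put $\exists f=-\forall(-f)$. The letters $G,C,u$ will
always refer to $\A$, and primed letters to a second algebra $\B$.

Conversely, let $G$ be an $\ell$-group of functions with values in a
totally ordered group, with a constant strong unit $u$. If every $f\in G$
attains a minimum, and the corresponding constant function $\forall f$ is
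in $G$, then $\Gamma(G,u)\in\mathcal{F}$. All our examples are of this form.

For a natural number $e$ put
$$J_e=\{c\in C: n|c|\le|u-eb|\ \text{ for all } n\ge1 \text{ and } b\in C\}.$$
This is a proper convex subgroup of $C$, and $J_0$ is the largest one, the
group of infinitesimals. If $e\mid e'$, then $J_e\subseteq J_{e'}$. For a
nonzero convex subgroup $H$ of $C$, the definition gives
\begin{equation}\label{eq:J}
H\not\subseteq J_e\quad\text{iff}\quad u\in eC+H .
\end{equation}
If $u\in eC$, then $J_e=\{0\}$. If $u\notin eC$, then $u\notin eC+J_e$, by
\eqref{eq:J}.

Given a proper convex subgroup $J$ of $C$, a \emph{$J$-point} is an ideal
$M$ of $G$ which is maximal subject to $M\cap C\subseteq J$. The
$J_0$-points are the maximal ideals of $G$, and they correspond to the
maximal ideals of the MV-reduct of $\A$. Parts (1) and (2) of the next lemma
are the usual representation with witnesses, cf.\ \cite{CCDR2,CDS}.

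\begin{lemma}\label{points}
\begin{enumerate}
\item Every ideal $P$ with $P\cap C\subseteq J$ lies in a $J$-point. Every
$J$-point $M$ is prime and $M\cap C=J$. Thus $G/M$ is a totally ordered
group containing $C/J$.
\item For every $f\in G$, some $J$-point contains $f-\forall f$. Hence, if
$f\ge0$ lies in no $J$-point, then $\forall f\notin J$.
\item If $M$ is a $J$-point, then $C/J$ is a pure subgroup of $G/M$.
\item If $\A$ has finite rank and $M$ is a maximal ideal, then
$G/M=C/J_0\cong\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is Zorn's lemma. If $0\le c\le m+j$ with $c\in C$,
$m\in M^+$, $j\in J^+$, then $(c-j)^+\in M\cap C$, and so $c\in J$. By
maximality, $J\subseteq M$. Suppose $f\wedge g=0$ and $f,g\notin M$. Since
$C$ is a chain, there are $c\in C^+\setminus J$, $m\in M^+$ and $n$ with
$c\le m+nf$ and $c\le m+ng$. Then $c\le m$, a contradiction.

(2) As $\forall(n(f-\forall f))=0$ for all $n$, the ideal generated by
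$f-\forall f$ contains no nonzero constant.

(3) Let $ef\equiv b$ modulo $M$, where $b\in C$ and $e\ge1$. Put
$h=f\wedge(b-(e-1)f)$. Then $eh\le b$, whence $eh\le e\exists h\le b$. Modulo
$M$ we have $h\equiv f$, so $e\exists h\equiv ef$ and $f\equiv\exists h$.

(4) Let $c\in C$ represent the least positive element of $C/J_0$. If the
claim fails, there is $f$ with $0<f/M<c/M$. For $h=f\wedge(c-f)$ we have
$2\exists h\le c$ and $0<h/M\le\exists h/M$, against the choice of $c$.
\end{proof}

A \emph{point} is a $\{0\}$-point, and $X$ denotes the set of points. We
write $f(x)$ for the image of $f$ in $G/x\supseteq C$. By Lemma
\ref{points}, $\forall f\le f(x)$ for all $x$, with equality for some $x$. In
particular, equalities and inequalities in $G$ can be checked pointwise. The
sets $\supp f=\{x:f(x)\ne0\}$ form a base of a topology on $X$.

For distinct points $x,y$ put $H_{xy}=(x+y)\cap C$. By maximality of points,
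this convex subgroup is nonzero. A positive constant $c$ lies in $H_{xy}$ iff
there is $f\ge0$ with $f(x)\ge c$ and $f(y)=0$. Since the ideals containing a
prime ideal form a chain, for distinct $x,y,z$ we have
\begin{equation}\label{eq:ultra}
H_{xz}\subseteq H_{xy}\cup H_{yz}.
\end{equation}

We write $c1_U$ for the function equal to $c$ on $U\subseteq X$ and to $0$
elsewhere. We call $U$ \emph{$e$-clopen} if $c1_U\in G$ for some positive
constant $c\notin J_e$. The $e$-clopen sets form a Boolean algebra of clopen
sets. If $e\mid e'$, then $e'$-clopen sets are $e$-clopen. The $0$-clopen
sets correspond to the Boolean elements of $\A$.

\begin{lemma}\label{space}
\begin{enumerate}
\item $X$ is a compact Hausdorff space.
\item If $f\wedge g=0$ and $\forall(f\vee g)\notin J_e$, then $\supp f$ is
$e$-clopen.
\item If $u\in eC$, then every clopen set is $e$-clopen.
\end{enumerate}
\end{lemma}

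\begin{proof}
(1) If the supports of some elements cover $X$, then the ideal they generate
contains a positive constant, and finitely many of them suffice for this. If
$x\ne y$, take positive $f\in y\setminus x$ and $g\in x\setminus y$. The
supports of $(f-g)^+$ and $(g-f)^+$ separate $x$ and $y$.

(2) For $c=\forall(f\vee g)$ we have $f\wedge c=c1_{\supp f}$.

(3) By compactness, a clopen set and its complement are the supports of
some $f,g\ge0$. Then $\forall(f\vee g)>0$, and (2) applies since
$J_e=\{0\}$.
\end{proof}

\section{Canonical equations for monadic MV-algebras}

In this section we show that membership in a variety depends only on the
variety generated by the constants and on the existence of certain finite
covers of the space of points.

\begin{definition}
A \emph{diagram} $T$ consists of a finite set $V$ of vertices, a symmetric
relation $\perp$ on $V$, a family $\mathcal{Z}$ of subsets of $V$, and finitely
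many pairs $(U_1,e_1),\dots,(U_l,e_l)$, $l\ge1$, where
$\emptyset\ne U_i\subseteq V$ and $e_i$ is a natural number. These pairs are
the \emph{covers} of $T$, and the $e_i$ are its \emph{labels}. An algebra
$\A\in\mathcal{F}$ \emph{realizes} $T$ if there are $g_v\in G^+$, $v\in V$,
such that:
\begin{enumerate}
\item[(D1)] $g_v\wedge g_{v'}=0$ whenever $v\perp v'$;
\item[(D2)] for each $Z\in\mathcal{Z}$ there is a point at which all $g_v$,
$v\in Z$, vanish;
\item[(D3)] $\forall\bigvee_{v\in U}g_v\notin J_e$ for each cover $(U,e)$.
\end{enumerate}
\end{definition}

Take variables $x_v$, $v\in V$, and $y_1,\dots,y_l$. With empty joins read as
$0$, put
\begin{gather*}
\alpha=\bigvee_{v\perp v'}\exists(x_v\wedge x_{v'})\ \vee
\bigvee_{Z\in\mathcal{Z}}\forall\bigvee_{v\in Z}x_v,\qquad
\beta_i=\forall\bigvee_{v\in U_i}x_v,\\
\kappa_T=u\wedge\bigwedge_{i=1}^{l}
\bigl(2(\beta_i-\alpha)-|u-e_i\forall y_i|\bigr)^+ .
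\end{gather*}
By McNaughton's theorem, $\kappa_T$ is an MV-term in $\alpha$, the $\beta_i$
and the $\forall y_i$. So it is a term of monadic MV-algebras, and its values
are constants.

\begin{lemma}\label{kappa}
An algebra $\A\in\mathcal{F}$ realizes $T$ iff the equation $\kappa_T=0$
fails in $\A$.
\end{lemma}

\begin{proof}
If $\kappa_T>0$ under some assignment, then the elements
$g_v=(x_v-\alpha)^+$ satisfy (D1) and (D2). They satisfy (D3) because
$2(\beta_i-\alpha)>|u-e_i\forall y_i|$.

Conversely, let $(g_v)$ realize $T$. There are $n$ and $b_i\in C$ with
$n\forall\bigvee_{v\in U_i}g_v>|u-e_ib_i|$ for all $i$. Replacing $b_i$ by $0$
or by $b_i\wedge u$ if necessary, we may assume that $0\le b_i\le u$ and
$|u-e_ib_i|\le u$. For $x_v=ng_v\wedge u$ and $y_i=b_i$ we obtain $\alpha=0$
and $\kappa_T>0$.
\end{proof}

A \emph{canonical equation} is an equation
$$\kappa_T\wedge p(\forall z_1,\dots,\forall z_m)=0,$$
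where $p$ is an MV-term and the $z_i$ are new variables. It holds in
$\A\in\mathcal{F}$ iff $\A$ does not realize $T$ or $\forall\A$ satisfies
$p=0$. For $\mathcal{K}\subseteq\mathcal{F}$, let $\mathcal{K}_T$ be the
variety of MV-algebras generated by the chains $\forall\B$ such that
$\B\in\mathcal{K}$ realizes $T$. If there is no such $\B$, this variety is
trivial.

\begin{theorem}\label{canonical}
Let $\A\in\mathcal{F}$ and $\mathcal{K}\subseteq\mathcal{F}$. Then
$\A\in\Var(\mathcal{K})$ iff $\forall\A\in\mathcal{K}_T$ for every diagram
$T$ realized by $\A$. Hence, every variety of monadic MV-algebras is
axiomatized over $\mathcal{MMV}$ by canonical equations.
\end{theorem}

We need two lemmas. The first replaces the $J$-points by finitely many
integer-valued homomorphisms, while keeping track of the divisibility of $u$.

\begin{lemma}\label{level}
Let $S\subseteq G$ be a finite set containing $u$, and let $H$ be the
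subgroup it generates. Let $J$ be a proper convex subgroup of $C$, and let
$u\notin eC+J$. Denote by $\Sigma_J$ the set of all maps
$\sigma:S\to\{-1,0,1\}$ of the form $f\mapsto\operatorname{sign}(f/M)$, where
$M$ is a $J$-point. Then there are group homomorphisms $\phi_\sigma:H\to\Z$,
$\sigma\in\Sigma_J$, such that:
\begin{enumerate}
\item $\phi_\sigma(f)$ has sign $\sigma(f)$ for all $f\in S$;
\item all the $\phi_\sigma$ agree on $H\cap C$;
\item the positive integer $d=\phi_\sigma(u)$ is not a multiple of $e$.
\end{enumerate}
If $J=J_0$, $e=0$ and $\A$ has finite rank $n$, we can take $d=n$.
\end{lemma}

\begin{proof}
For each $\sigma$ choose a $J$-point $M_\sigma$ which induces it. In the
last case we use the quotient maps onto $G/M_\sigma=C/J_0\cong\Z$.

In general, put $\bar C=C/J$, and let $H_\sigma$ be the image of $H$ in
$G/M_\sigma$. Let $D\subseteq\bar C$ be the subgroup generated by all the
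groups $H_\sigma\cap\bar C$, and put $E_\sigma=H_\sigma+D$. These groups are
finitely generated, and $E_\sigma\cap\bar C=D$. By Lemma \ref{points}(3),
$E_\sigma/D$ is torsion-free. Hence $E_\sigma=D\oplus F_\sigma$ with
$F_\sigma$ free. We regard all $E_\sigma$ as subgroups of the free group
$E=D\oplus\bigoplus_\sigma F_\sigma$.

Let $\Pi\subseteq E$ consist of the images in $E_\sigma$ of the elements
$\sigma(f)f$, for $\sigma\in\Sigma_J$ and $f\in S$ with $\sigma(f)\ne0$. No
nonempty sum of elements of $\Pi$, repetitions allowed, is zero. Indeed,
write such a sum as $\sum p_\sigma$, where $p_\sigma\in E_\sigma$ are
nonnegative and at least one is positive. If the sum were zero, the component
of each $p_\sigma$ in $F_\sigma$ would vanish. Then all $p_\sigma$ would lie
in the totally ordered group $D$, where their sum is positive. By Gordan's
theorem of the alternative, some homomorphism $\psi:E\to\Z$ is positive on
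$\Pi$.

If $e=0$, put $\phi=\psi$. Otherwise, since the image of $u$ in the free
group $D$ is not in $eD$, some homomorphism $\rho:E\to\Z$ sends it outside
$e\Z$. Put $\phi=me\psi+\rho$, with $m$ so large that $\phi$ is positive on
$\Pi$. In both cases the composites
$H\to E_\sigma\xrightarrow{\phi}\Z$ are as required.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that an equation fails in $\A\in\mathcal{F}$. Then there are a
diagram $T$ realized by $\A$ and an integer $N$ such that the equation fails
in every $\B\in\mathcal{F}$ which realizes $T$ and satisfies one of the
following conditions:
\begin{enumerate}
\item[(a)] the rank of $\B$ is at least $N$;
\item[(b)] $\A$ has finite rank and $\forall\A\in\Var(\forall\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both sides of the equation, replace each variable $x_i$ by
$x_i^+\wedge z$, and read $\neg p$ as $z-p$ and $p\oplus q$ as
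$(p+q)\wedge z$. Apply $\exists$ to the absolute value of the difference.
This gives a term $t(\bar x,z)$, which we write in the operations
$0,+,-,{}^+,\forall$. The equation holds in $\B$ iff $t(\bar f,u')=0$ for all
tuples $\bar f$ in $G'$. By induction on terms, there is an integer
$\lambda\ge1$, independent of $\B$, with
\begin{equation}\label{eq:lip}
|t(\bar f,c)-t(\bar f,c')|\le\lambda|c-c'|\qquad(c,c'\in C').
\end{equation}
Choose $\bar a$ in $G$ such that the constant $c_*=t(\bar a,u)$ is positive.
Let $S_0$ consist of $u$ and the values at $(\bar a,u)$ of all subterms of
$t$. Put $S=S_0\cup\{f^+,f^-,\forall f,f-\forall f:f\in S_0\}$, and let $H$
be the subgroup generated by $S$.

\emph{Step 1: the diagram.} Put $e_1=0$. As long as $u\notin e_jC$, apply
Lemma \ref{level} with $J=J_{e_j}$ and $e=e_j$. Call the resulting integer
$d_j$, and put $e_{j+1}=\gcd(e_j,d_j)$. If $\A$ has finite rank, we take
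$d_1$ equal to this rank. We have $e_2=d_1$, and $e_{j+1}$ is a proper divisor
of $e_j$. So we reach an index $s\ge2$ with $u\in e_sC$. Then $J_{e_s}=\{0\}$,
and we apply the lemma once more, with $J=\{0\}$ and $e=0$, to obtain $d_s$.

Let $V_1,\dots,V_s$ be disjoint copies of the sets $\Sigma_J$ used at the $s$
stages, and let $V$ be their union. Every $v\in V$ carries a sign map
$\sigma_v$ and a homomorphism $\phi_v:H\to\Z$. For $v\in V_j$, the restriction
of $\phi_v$ to $H\cap C$ depends only on $j$, and we call it $\phi_j$. The
covers of $T$ are the pairs $(V_j,e_j)$. We put $v\perp v'$ iff
$\sigma_v(f)\sigma_{v'}(f)=-1$ for some $f\in S$. The family $\mathcal{Z}$
consists of the sets
$$Z_f=\{v:\sigma_v(f-\forall f)=1\},\qquad f\in S_0 .$$
In $G$ define
$$g_v=\bigwedge\{(\sigma_v(f)f)^+: f\in S,\ \sigma_v(f)\ne0\}.$$
Condition (D1) holds because $f^+\wedge f^-=0$. Condition (D2) holds because
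$g_v\le f-\forall f$ for $v\in Z_f$. If a $J_{e_j}$-point $M$ induces
$\sigma_v$, where $v\in V_j$, then $g_v\notin M$. So (D3) follows from Lemma
\ref{points}(2), and $\A$ realizes $T$.

\emph{Step 2: moving the counterexample.} Let $(g_v')$ realize $T$ in $\B$,
and put $\gamma_j=\forall\bigvee_{v\in V_j}g'_v$. Suppose that
$w_1,\dots,w_s\in C'$ are nonnegative and that $w_j\le\mu\gamma_j$ for some
integer $\mu$. By the Riesz decomposition property,
$w_j=\sum_{v\in V_j}h_v$ with $0\le h_v\le\mu g'_v$. Define a group
homomorphism $\Phi:H\to G'$ by
$$\Phi(f)=\sum_{v\in V}\phi_v(f)h_v .$$
For $c\in H\cap C$ we have $\Phi(c)=\sum_j\phi_j(c)w_j\in C'$.

Let $f\in S_0$. Then $\Phi(f^+)$ and $\Phi(f^-)$ are nonnegative combinations
of the $h_v$ with $\sigma_v(f)=1$ and with $\sigma_v(f)=-1$, respectively.
They are disjoint by (D1), so $\Phi(f^+)=\Phi(f)^+$. Next,
$\Phi(f-\forall f)$ is a nonnegative combination of the $h_v$ with $v\in Z_f$.
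It vanishes at some point by (D2), so $\forall\Phi(f)=\Phi(\forall f)$. By
induction on subterms, $t(\Phi\bar a,\Phi u)=\Phi(c_*)$. In view of
\eqref{eq:lip}, the equation fails in $\B$ provided that
\begin{equation}\label{eq:goal}
\lambda\Bigl|u'-\sum_{j=1}^s d_jw_j\Bigr|<\Phi(c_*).
\end{equation}
Note that all $\phi_j(c_*)$ are nonnegative and $\phi_s(c_*)\ge1$. So
$\Phi(c_*)\ge w_s$. If $J_0=\{0\}$, then also $\Phi(c_*)\ge w_1$.

\emph{Step 3: the choice of the $w_j$.} For $2\le j<s$ fix integers $b_{ij}$
with $e_{j+1}=\sum_{i\le j}b_{ij}d_i$. Fix an integer
$R>\lambda+2\sum_{i,j}|b_{ij}|$, and put
$$N_0=1+2Rd_1(d_2+\dots+d_s),\qquad N=N_0d_1+1 .$$
We claim that there is $\eta\ge0$ in $C'$ such that $N_0\eta\le u'$, the coset
$u'+d_1C'$ meets $[-\eta,\eta]$, and either $\eta>0$ or $J_0=\{0\}$. In case
(a), take $\eta=d_1c$, where $c>0$ is not infinitesimal and $N_0d_1c\le u'$.
In case (b), $d_1$ divides the rank of $\B$ or that rank is infinite, so we
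may assume the former. Then the coset contains an infinitesimal. If
$J_0'\ne\{0\}$, a suitable positive infinitesimal $\eta$ works. If
$J'_0=\{0\}$, then $\forall\B$ is finite, hence so is $\forall\A$, and
$\eta=0$ works.

By (D3), there is an integer $m$ such that $u'+e_jC'$ meets
$[-m\gamma_j,m\gamma_j]$ for each $j$. For $2\le j\le s$ put
$$\eta_j=\min\{\eta,m\gamma_2,\dots,m\gamma_j\}.$$
The cosets $u'+e_jC'$ increase with $j$, and $e_2=d_1$. So there are
$r_j\in u'+e_jC'$ with $|r_j|\le\eta_j$. For $2\le j<s$ we can write
$r_j-r_{j+1}=e_{j+1}z_j$, where $|z_j|\le2\eta_j$. For $2\le i\le s$ put
$$w_i=Rd_1\eta_i+\sum_{j=i}^{s-1}b_{ij}z_j .$$
Then $0\le w_i\le2Rd_1\eta_i$, and so $w_i$ is bounded by a multiple of
$\gamma_i$. Modulo $d_1C'$ we have
$$\sum_{i=2}^sd_iw_i\equiv\sum_{j=2}^{s-1}e_{j+1}z_j=r_2-r_s\equiv u'-r_s .$$
Hence there is $w_1\in C'$ with $\sum_{i=1}^sd_iw_i=u'-r_s$. It satisfies
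$d_1w_1\ge u'-N_0\eta\ge0$. It is bounded by a multiple of $\gamma_1$, since
$\gamma_1$ is not infinitesimal. Thus Step 2 applies.

If $\eta>0$, then $\Phi(c_*)\ge w_s=Rd_1\eta_s>\lambda|r_s|$. If $\eta=0$,
then $r_s=0$ and $d_1w_1=u'$, so $\Phi(c_*)\ge w_1>0$. In both cases
\eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
Suppose that $\A$ satisfies all canonical equations valid in $\mathcal{K}$.
If $\A$ realizes $T$ and $p=0$ holds in $\mathcal{K}_T$, then the canonical
equation built from $T$ and $p$ holds in $\mathcal{K}$. So $\forall\A$
satisfies $p=0$. This shows that $\forall\A\in\mathcal{K}_T$.

Now suppose that $\forall\A\in\mathcal{K}_T$ for every $T$ realized by $\A$.
Given an equation which fails in $\A$, take $T$ and $N$ from Lemma
\ref{transfer}. By Theorem \ref{komori}, some $\B\in\mathcal{K}$ realizing $T$
satisfies (a) or (b). So the equation fails in $\mathcal{K}$. Hence
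$\A\in\Var(\mathcal{K})$, and both assertions follow.
\end{proof}

\section{Tame monadic MV-algebras}

We now isolate a class of algebras for which diagrams can be replaced by
trees.

\begin{definition}
An algebra in $\mathcal{F}$ is \emph{tame} if it has finite rank or its
MV-reduct has finitely many maximal ideals. A variety is \emph{tame} if it is
generated by tame algebras.
\end{definition}

Given a realization $(g_v)$ of a diagram, put $a(x)=\{v:g_v(x)>0\}$. Call two
points $x,y$ \emph{neighbours} if one of the sets $a(x),a(y)$ contains the
other. All points sufficiently close to $x$ are neighbours of $x$. Hence a
finite subset of a connected set is contained in a \emph{walk} inside that
set, that is, in a finite sequence whose consecutive terms are neighbours.
If $x,y$ are neighbours, then $a(x)\cup a(y)$ contains no pair $v\perp v'$.

We will also use the following fact, which is checked pointwise. If $w>0$ is
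a constant and $0\le q\le Nw$, then the \emph{hats}
$$h_i=(w-|q-iw|)^+,\qquad 0\le i\le N,$$
have sum $w$, and $h_i\wedge h_j=0$ for $|i-j|\ge2$. At a point where $q=iw$,
only $h_i$ is nonzero.

Recall that $\mathbf{I}$ is the algebra of continuous functions from $[0,1]$
into itself, with $\forall f=\min f$.

\begin{theorem}\label{omit}
Let $\mathcal{K}\subseteq\mathcal{F}$. Then
$\mathbf{I}\notin\Var(\mathcal{K})$ iff there is $k$ such that every member
of $\mathcal{K}$ has rank at most $k$ or has at most $k$ maximal ideals. In
particular, if a variety omits $\mathbf{I}$, then all its members in
$\mathcal{F}$ are tame.
\end{theorem}

\begin{proof}
By Theorems \ref{komori} and \ref{canonical},
$\mathbf{I}\notin\Var(\mathcal{K})$ iff, for some diagram $T$ realized by
$\mathbf{I}$, the members of $\mathcal{K}$ realizing $T$ have bounded finite
rank. So it suffices to prove two claims.

\emph{Claim 1. For each $k$, some diagram realized by $\mathbf{I}$ is realized
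only by algebras with more than $k$ maximal ideals.} Take
$V=\{0,\dots,k\}$, the empty relation $\perp$, the cover $(V,0)$, and
$\mathcal{Z}=\{V\setminus\{v\}:v\in V\}$. Hats realize this diagram in
$\mathbf{I}$. In any realization, (D2) and (D3) give points $x_v$ at which
$g_v$ is at least a positive constant outside $J_0$, while the other $g_{v'}$
vanish. Then $x_v+x_{v'}=G$ for $v\ne v'$. So these points lie in distinct
maximal ideals.

\emph{Claim 2. A diagram realized by $\mathbf{I}$ is realized by every algebra
with sufficiently many maximal ideals.} Fix a realization in $\mathbf{I}$.
Choose a walk $p_0,\dots,p_N$ in $[0,1]$ containing, for each
$Z\in\mathcal{Z}$, a term $p_i$ with $a(p_i)\cap Z=\emptyset$. Let $\A$ have
distinct maximal ideals $M_0,\dots,M_N$. There are pairwise disjoint
$f_i\in G^+$ with $f_i\notin M_i$. Then $\exists f_i\notin J_0$. Passing to
multiples, we may assume that $f_i(x_i)\ge u$ at some point $x_i$. The element
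$q=\bigvee_i i(f_i\wedge u)$ has value $iu$ at $x_i$. Let $h_i$ be the hats
for $q$ and $w=u$, and put
$$\hat g_v=\sum\{h_i:v\in a(p_i)\}.$$
Condition (D1) holds because consecutive $p_i$ are neighbours. Condition (D2)
holds at the points $x_i$. Finally, each $a(p_i)$ meets each cover $U$. So
$\sum_{v\in U}\hat g_v\ge u$, which gives (D3).
\end{proof}

The next lemma says that a failure of divisibility produces gaps in the range
of every function.

\begin{lemma}\label{gap}
Let $\A$ be tame and $u\notin eC$. Let $g\ge0$ and $g(x)\ge c$ for a positive
constant $c\notin J_e$. Then there is an $e$-clopen set $U$ with
$x\in U\subseteq\supp g$.
\end{lemma}

\begin{proof}
It suffices to find $f$ which is positive at $x$, is negative outside
$\supp g$, and satisfies $\forall|f|\notin J_e$. Then $U=\supp f^+$ works, by
Lemma \ref{space}(2).

Let $e\ge1$. Choose $n$ and $b\in C$ with $r=|u-eb|<nc$. Note that $r>0$, and
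put $f=eng-r$. At some point $y$ we have $f(y)=\pm\forall|f|$, that is,
$eng(y)=r\pm\forall|f|$. By Lemma \ref{points}(3), this constant lies in $eC$.
So $\forall|f|\equiv\pm u$ modulo $eC$. Since $u\notin eC+J_e$, we obtain
$\forall|f|\notin J_e$.

Let $e=0$. We may assume that $g(x)\ge u$. There are integers $0<i<N$ such
that $f=Ng-iu$ lies in no maximal ideal. If the rank is $n$, take $i=1$ and
$N=n+1$, by Lemma \ref{points}(4). If there are $k$ maximal ideals, take
$N=k+2$, and observe that each maximal ideal rules out at most one $i$. By
Lemma \ref{points}(2), $\forall|f|\notin J_0$.
\end{proof}

For distinct points $x,y$ define
$$\Delta(x,y)=\{e:u\in eC+H_{xy}\}=\{e:H_{xy}\not\subseteq J_e\}.$$
This set contains $1$ and is closed under divisors and least common multiples.
The sets $\Delta(x,y)$ form a chain, and by \eqref{eq:ultra} we have
$\Delta(x,z)\subseteq\Delta(x,y)\cup\Delta(y,z)$. We write $x\approx y$ if $x$
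and $y$ are in the same connected component of $X$. As $X$ is compact
Hausdorff, this holds iff no clopen set separates them.

\begin{lemma}\label{separate}
Let $x\ne y$ be points of a tame algebra.
\begin{enumerate}
\item Some $e$-clopen set separates $x$ and $y$ iff $e\in\Delta(x,y)$ and
$x\not\approx y$.
\item If $x\approx y$, then $\Delta(x,y)=\{e:u\in eC\}$. This set does not
contain $0$, and it is contained in every $\Delta(x',y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an $e$-clopen set separates $x$ and $y$, then clearly
$e\in\Delta(x,y)$ and $x\not\approx y$. If $e\in\Delta(x,y)$ and $u\notin eC$,
then such a set exists by Lemma \ref{gap}. This proves (2), and it proves (1)
when $u\notin eC$. For $u\in eC$ use Lemma \ref{space}(3).
\end{proof}

\begin{definition}
A \emph{tree} is a finite nonempty set $F$ with an equivalence relation
$\approx$ and a symmetric function $\delta$, the \emph{distance}, which assigns
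a natural number to each pair of distinct elements, such that:
\begin{enumerate}
\item the distances form a chain under divisibility;
\item $\delta(x,z)$ divides $\delta(x,y)$ or $\delta(y,z)$ whenever $x,y,z$ are
distinct;
\item if $x\approx y$ and $x\ne y$, then $\delta(x,y)$ is nonzero and divides
all distances.
\end{enumerate}
The tree $F$ \emph{occurs} in a tame algebra if there is an injective map
$\iota:F\to X$ such that $\delta(x,y)\in\Delta(\iota x,\iota y)$ for $x\ne y$,
and $\iota x\approx\iota y$ only if $x\approx y$. For trees $F,F'$ we write
$F\le F'$ if there is an injective map $\iota:F\to F'$ such that $\delta(x,y)$
divides $\delta(\iota x,\iota y)$ for $x\ne y$, and $\iota x\approx\iota y$
only if $x\approx y$.
\end{definition}

Let $d(F)$ be the least distance of $F$ under divisibility, with $d(F)=0$ if
$|F|=1$. Put $x\equiv_e y$ iff $x\approx y$ or $e\nmid\delta(x,y)$. The
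relations $\equiv_e$ form a chain of equivalence relations, whose smallest
member is $\approx$. This explains the word tree.

Let $Y$ be a finite nonempty set of points of a tame algebra, and let $m\ge1$.
We define a tree $Y_m$ on $Y$ by restricting $\approx$ and by putting
$\delta(x,y)=0$ if $0\in\Delta(x,y)$. Otherwise $\delta(x,y)$ is the greatest
divisor of $m$ in $\Delta(x,y)$. By Lemma \ref{separate}(2), this is a tree,
and it occurs in the algebra. If $e=0$ or $e\mid m$, then $e\mid\delta(x,y)$
iff $e\in\Delta(x,y)$.

\begin{lemma}\label{partition}
Let $\iota$ be an occurrence of $F$ in a tame algebra. Suppose that a graph on
$F$ is given in which every $\approx$-class induces a connected subgraph. Then
there are $k_x\in G^+$, $x\in F$, such that:
\begin{enumerate}
\item $\sum_xk_x$ is a constant $w\notin J_{d(F)}$;
\item $k_y(\iota x)=0$ for $y\ne x$;
\item $k_x\wedge k_y=0$ if $x,y$ are distinct and not adjacent;
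\item for each $e$, the sets $U_E=\bigcup_{x\in E}\supp k_x$, where $E$ ranges
over the $\equiv_e$-classes, form a partition of $X$ into $e$-clopen sets.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|F|=1$, take $k_x=u$. Otherwise let $d_1,\dots,d_r=d(F)$ be the distances,
in decreasing order of divisibility. By Lemma \ref{separate}(1), the images of
elements in different $\equiv_{d_i}$-classes are separated by $d_i$-clopen
sets. So we can partition $X$ into $d_1$-clopen sets $U_E\supseteq\iota(E)$,
one for each $\equiv_{d_1}$-class $E$. We partition each of these in the same
way into $d_2$-clopen sets, according to $\equiv_{d_2}$, and so on. We end with
a $d_r$-clopen set $U_K$ for each $\approx$-class $K$.

Choose a positive constant $w\notin J_{d_r}$ so small that all $w1_{U_K}$ are
in $G$ and $w\in H_{\iota x\,\iota y}$ for all $x\ne y$. Taking meets, we find
$f_x$ with $0\le f_x\le w$, $f_x(\iota x)=w$ and $f_x(\iota y)=0$ for $y\ne x$.
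For each class $K$, list its elements, with repetitions, as $x_0,\dots,x_N$, so
that consecutive terms are adjacent. For $x\in K$ choose $i(x)$ with
$x_{i(x)}=x$. Let $h_i$ be the hats for $w$ and $q=\bigvee_{x\in K}i(x)f_x$, and
put
$$k_x=\sum\{h_i\wedge w1_{U_K}:x_i=x\}\qquad(x\in K).$$
Then $\sum_{x\in K}k_x=w1_{U_K}$, and (1)--(3) follow. For (4), note that either
$\equiv_e$ has one class, or it equals $\equiv_{d_i}$ for the last $i$ with
$e\mid d_i$.
\end{proof}

\begin{lemma}\label{trees}
\begin{enumerate}
\item For every tree $F$ there is a diagram $T_F$ such that a tame algebra
realizes $T_F$ iff $F$ occurs in it.
\item If a tame algebra $\A$ realizes a diagram $T$, then some tree $F$
occurring in $\A$ has the following property: every tame algebra in which $F$
occurs realizes $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertices of $T_F$ are the elements of $F$ and the pairs $(d,E)$, where
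$d$ is a distance of $F$ and $E$ is a $\equiv_d$-class. We put
$(d,E)\perp(d,E')$ for $E\ne E'$. The covers are $(F,d(F))$ and, for each
distance $d$, the set of all pairs $(d,E)$ with label $d$. The family
$\mathcal{Z}$ consists of the sets
$$Z_x=(F\setminus\{x\})\cup\{(d,E):x\notin E\},\qquad x\in F.$$
If $F$ occurs, apply Lemma \ref{partition} to the complete graph. Then $g_x=k_x$
and $g_{(d,E)}=c_d1_{U_E}$, for suitable $c_d\notin J_d$, realize $T_F$.

Conversely, given a realization, let $\iota x$ be a point as in (D2) for $Z_x$.
The cover $(F,d(F))$ shows that $\iota$ is injective and that
$d(F)\in\Delta(\iota x,\iota y)$ for $x\ne y$. This settles the pairs with
$x\approx y$. If $x\not\approx y$, let $d=\delta(x,y)$ and let $E$ be the
$\equiv_d$-class of $x$. By Lemma \ref{space}(2), $\supp g_{(d,E)}$ is
$d$-clopen. It contains $\iota x$ but not $\iota y$. So $\iota$ is an occurrence.

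(2) Fix a realization $(g_v)$ in $\A$. Choose a finite nonempty $Y\subseteq X$
containing, for each $Z\in\mathcal{Z}$, a point $x_Z$ with
$a(x_Z)\cap Z=\emptyset$. Adding walks, we may assume that every nonempty
intersection of $Y$ with a component of $X$ is connected in the graph of
neighbours. Let $m\ge1$ be a common multiple of the nonzero labels of $T$, and
put $F=Y_m$.

Let $\iota$ be an occurrence of $F$ in a tame algebra $\B$. Apply Lemma
\ref{partition} to $\B$ and to the graph of neighbours. For each label $e$,
choose a positive $c_e\notin J'_e$ such that $c_e1_{U_E}\in G'$ for all
$\equiv_e$-classes $E$. Define
$$g'_v=\sum\{k_x:v\in a(x)\}+\sum_{(e,E)}c_e1_{U_E}.$$
The second sum is over the labels $e$ and the $\equiv_e$-classes $E$ such that
$v\in a(x)$ for all $x\in E$. The support of $g'_v$ is the union of the supports
of the $k_x$ with $v\in a(x)$. Hence (D1) follows from Lemma
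\ref{partition}(3), and (D2) holds at the points $\iota x_Z$.

Let $(U,e)$ be a cover. If $u\in eC$, then $e\mid d(F)$, and so $w\notin J'_e$.
Every $a(x)$ meets $U$, so $\sum_{v\in U}g_v'\ge w$, and (D3) holds. Now let
$u\notin eC$. Take a $\equiv_e$-class $E$ and $x\in E$. By (D3) in $\A$ and Lemma
\ref{gap}, some $e$-clopen neighbourhood of $x$ is contained in $\supp g_v$ for
some $v\in U$. By Lemma \ref{separate}(1), this neighbourhood contains $E$. Hence
$g'_v\ge c_e1_{U_E}$. Since the sets $U_E$ cover $X'$, we obtain
$\bigvee_{v\in U}g'_v\ge c_e$, and again (D3) holds.
\end{proof}

Combining Lemma \ref{trees} with Theorem \ref{canonical}, we obtain:

\begin{theorem}\label{criterion}
Let $\A$ be tame and let $\mathcal{K}$ be a class of tame algebras. Then
$\A\in\Var(\mathcal{K})$ iff, for every tree $F$ occurring in $\A$,
$$\forall\A\in\Var(\{\forall\B:\B\in\mathcal{K}\text{ and $F$ occurs in }\B\}).$$
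\end{theorem}

\section{A classification of tame varieties and their generators}

We introduce a countable family of algebras, indexed by finite data, and show
that every tame variety is generated by some of them.

\begin{definition}
A \emph{type} is a pair $t=(\mathbf{L},F)$, where $F$ is a tree, taken up to
isomorphism, and one of the following holds:
\begin{enumerate}
\item[(i)] $\mathbf{L}=\mathbf{S}_n$ and all distances of $F$ are $0$;
\item[(ii)] $\mathbf{L}=\mathbf{S}_n^\omega$ and all nonzero distances of $F$
divide $n$.
\end{enumerate}
For $N\ge2$, the tree $F[N]$ is obtained from $F$ by replacing every
$\approx$-class having more than one element with a class of $N$ elements.
\end{definition}

This replacement makes sense because the distance inside such a class is
$d(F)$, and all its elements have the same distance from any element outside
it. In the same way, let $\widetilde F$ be the compact space obtained by
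replacing each of these classes with a copy of the real interval $[0,1]$. We
extend $\delta$, $\approx$ and $\equiv_e$ to $\widetilde F$.

We associate an algebra $\mathbf{K}_t$ with each type. In case (i), let
$\mathbf{K}_t=\mathbf{S}_n^F$. In case (ii), let $d_1,\dots,d_r$, $r\ge0$, be
the nonzero distances of $F$ in decreasing order of divisibility. Order
$\Z^{r+1}\times\mathbb{R}$ lexicographically, and put
$$u=(n,d_1,\dots,d_r,0).$$
Let $H_i$ be the convex subgroup on which the first $i+1$ coordinates vanish.
Let $G$ consist of the maps $f:\widetilde F\to\Z^{r+1}\times\mathbb{R}$ such
that:
\begin{enumerate}
\item $f(p)-f(q)\in H_i$ whenever $\delta(p,q)=d_i$;
\item the last coordinate of $f$ is rational at the isolated points, and on
each interval it is a continuous function with finitely many linear pieces,
all with rational coefficients.
\end{enumerate}
On an interval only the last coordinate of $f$ varies. So $G$ is an
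$\ell$-group, and each of its elements attains a minimum in
$C=\Z^{r+1}\times\mathbb{Q}$. We put $\mathbf{K}_t=\Gamma(G,u)$.

\begin{lemma}\label{basic}
Let $t=(\mathbf{L},F)$. Then $\mathbf{K}_t$ is tame, and
$\Var(\forall\mathbf{K}_t)=\Var(\mathbf{L})$. A tree $F'$ occurs in
$\mathbf{K}_t$ iff $F'\le F[N]$ for some $N$.
\end{lemma}

\begin{proof}
Case (i) is immediate. In case (ii), $\forall\mathbf{K}_t$ is an infinite
chain of rank $n$, which gives the first two claims.

The kernel $x_p$ of evaluation at $p\in\widetilde F$ is a point, since every
positive value $f(p)$ exceeds a positive constant. If an ideal lies in no $x_p$,
then by compactness it contains an everywhere positive function, and hence a
positive constant. So there are no other points.

Let $p\ne q$. A constant $c$ lies in $H_{x_px_q}$ iff some $f\in G$ has $f(p)=0$
and $f(q)=c$. If $\delta(p,q)=d_i$, this forces $c\in H_i$. Conversely, every
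$c\in H_i\cap C$ is obtained. For $p\approx q$ we use a piecewise linear
function. For $p\not\approx q$ we use $c1_E$, where $E$ is the
$\equiv_{d_i}$-class of $q$. If $\delta(p,q)=0$, the latter construction, with
$\equiv_0$, works for every $c\in C$.

Modulo $H_i$ the unit is $(n,d_1,\dots,d_i)\in\Z^{i+1}$. Therefore, in all
cases, $\Delta(x_p,x_q)$ is the set of divisors of $\delta(p,q)$. Finally,
$p\mapsto x_p$ is a continuous bijection between compact Hausdorff spaces. So
it identifies the connected components, and the last claim follows.
\end{proof}

Let $\mathcal{D}$ be a set of types and let $E$ be a tree. Denote by
$\mathcal{D}(E)$ the variety of MV-algebras generated by all $\mathbf{L}'$ such
that $(\mathbf{L}',F')\in\mathcal{D}$ and $E\le F'[N']$ for some $F'$ and $N'$.
We call $\mathcal{D}$ \emph{closed} if it contains every type $(\mathbf{L},F)$
such that
\begin{equation}\label{eq:closed}
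\mathbf{L}\in\mathcal{D}(F[N])\quad\text{for all }N\ge2 .
\end{equation}
By Theorem \ref{komori}, this is a condition on finite trees and on
divisibility of integers.

\begin{theorem}\label{classification}
The map
$$\mathcal{W}\mapsto\mathcal{D}_{\mathcal{W}}=\{t:\mathbf{K}_t\in\mathcal{W}\}$$
is an order isomorphism from the tame varieties onto the closed sets of types.
Its inverse sends $\mathcal{D}$ to $\Var(\{\mathbf{K}_t:t\in\mathcal{D}\})$. In
particular, this classifies all varieties which omit $\mathbf{I}$.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{basic}, the algebra
$\mathbf{K}_{(\mathbf{L},F)}$ lies in
$\Var(\{\mathbf{K}_s:s\in\mathcal{D}\})$ iff \eqref{eq:closed} holds. So it
remains to prove that every tame algebra $\A$ lies in the variety generated by
the algebras $\mathbf{K}_t\in\Var(\A)$. We use Theorem \ref{criterion}. Let $F$
occur in $\A$, and let $Y\subseteq X$ be its image.

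All the trees $Y_m[N]$ occur in $\A$. Indeed, a component of $X$ with two points
is infinite. Moreover, by Lemma \ref{separate}(2) and \eqref{eq:ultra}, moving a
point inside its component does not change the sets $\Delta$. Consequently,
\begin{equation}\label{eq:in}
\mathbf{K}_{(\mathbf{L},Y_m)}\in\Var(\A)\quad\text{whenever $(\mathbf{L},Y_m)$ is
a type and }\mathbf{L}\in\Var(\forall\A).
\end{equation}

Suppose that $\A$ has finite rank $n$. If $H_{xy}\ne C$, then
$H_{xy}\subseteq J_0$, and so $\Delta(x,y)$ consists of divisors of $n$. Hence
$F\le Y_n$. If $\forall\A$ is infinite, put $\mathbf{L}=\mathbf{S}_n^\omega$. If
it is finite, put $\mathbf{L}=\mathbf{S}_n$, and note that then all $H_{xy}$ equal
$C$. In both cases $t=(\mathbf{L},Y_n)$ is a type, and
$\Var(\mathbf{L})=\Var(\forall\A)$. The tree $F$ occurs in $\mathbf{K}_t$, and
$\mathbf{K}_t\in\Var(\A)$ by \eqref{eq:in}.

Suppose that $\A$ has infinite rank. For every positive common multiple $m$ of
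the nonzero distances of $F$ we have $F\le Y_m$. By \eqref{eq:in}, the algebra of
type $(\mathbf{S}_m^\omega,Y_m)$ lies in $\Var(\A)$. The ranks $m$ are unbounded,
so these chains generate $\mathcal{MV}$. In both cases the condition of Theorem
\ref{criterion} is satisfied. The last assertion follows from Theorem \ref{omit}.
\end{proof}

In finite width the description becomes simpler.

\begin{corollary}\label{width}
The lattice of subvarieties of $\mathcal{MMV}_k$ is isomorphic to the lattice
of those sets $\mathcal{D}$ of types with the following properties. The trees in
$\mathcal{D}$ have at most $k$ elements, and $\approx$ is the identity on them.
Moreover, a type $(\mathbf{L},F)$ belongs to $\mathcal{D}$ whenever:
\begin{enumerate}
\item there is $(\mathbf{L}',F')\in\mathcal{D}$ with $F\le F'$ and
$\mathbf{L}\in\Var(\mathbf{L}')$, or
\item there are $(\mathbf{L}',F')\in\mathcal{D}$ with $F\le F'$ and with
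$\mathbf{L}'$ of arbitrarily large rank.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{omit}, $\mathcal{MMV}_k=\Var([0,1]^k)$ omits $\mathbf{I}$. The
trees occurring in $[0,1]^k$ are those with at most $k$ elements. So
$\mathbf{K}_{(\mathbf{L},F)}\in\mathcal{MMV}_k$ iff all $F[N]$ have at most $k$
elements, that is, iff $|F|\le k$ and $\approx$ is the identity. For such trees
$F[N]=F$, and \eqref{eq:closed} reduces to (1) or (2) by Theorem \ref{komori}.
\end{proof}

The next example shows that the intervals in $\widetilde F$ are necessary, even
over the variety generated by Chang's algebra $\mathbf{S}_1^\omega$.

\begin{example}
Let $F$ consist of two $\approx$-equivalent elements at distance $1$, and let
$t=(\mathbf{S}_1^\omega,F)$. No tree with two inequivalent elements occurs in
$\mathbf{K}_t$. Hence every $\A\in\mathcal{F}\cap\Var(\mathbf{K}_t)$ has a
connected space of points. If $\A$ also lies in some $\mathcal{MMV}_k$, then it
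has at most $k$ points. So it has exactly one, and it satisfies $\forall x=x$.
This equation fails in $\mathbf{K}_t$. Thus $\Var(\mathbf{K}_t)$ is not generated
by its members of finite width.
\end{example}

\section{Every variety of bounded rank is finitely based}

We can now extend the finite basis theorems of Scroggs and Komori.

\begin{theorem}\label{finitebasis}
Let $\mathcal{V}$ be a proper variety of MV-algebras. The lattice of
subvarieties of $\mathcal{V}_M$ is isomorphic to the lattice of closed sets of
types $(\mathbf{L},F)$ with $\mathbf{L}\in\mathcal{V}$. Every subvariety of
$\mathcal{V}_M$ is finitely based and has a decidable equational theory.
\end{theorem}

\begin{proof}
The chains in $\mathcal{V}$ have bounded rank, so every subvariety of
$\mathcal{V}_M$ is tame. The MV-reduct of $\mathbf{K}_{(\mathbf{L},F)}$ generates
$\Var(\mathbf{L})$. Hence the first assertion follows from Theorem
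\ref{classification}.

Let $\mathcal{P}$ be the set of types $(\mathbf{L},F)$ with
$\mathbf{L}\in\mathcal{V}$. Write $s\sqsubseteq t$ if $s$ and $t$ have the same
chain, and the tree of $s$ is isomorphic to a substructure of the tree of $t$.
Closed sets are closed downwards under $\sqsubseteq$.

\emph{Claim. The relation $\sqsubseteq$ is a well-quasi-order on $\mathcal{P}$.}
Only finitely many chains $\mathbf{L}$, and finitely many sets of distances,
appear in $\mathcal{P}$. So we may fix $\mathbf{L}$ and the distances
$d_1,\dots,d_r$, listed in decreasing order of divisibility. The case $r=0$ is
trivial. Otherwise a tree $F$ is encoded by a rooted tree whose successive levels
are the root, the classes of $\equiv_{d_1},\dots,\equiv_{d_r}$, and the elements
of $F$. The level at which two leaves split determines their distance and whether
they are $\approx$-equivalent. So a level-preserving embedding of rooted trees
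yields $\sqsubseteq$. By Higman's lemma \cite{Hi}, finite sequences over a
well-quasi-ordered set are well-quasi-ordered by embedding. By induction on the
height, the same is true of finite rooted trees of a fixed height. This proves the
claim.

It follows that there is no infinite strictly descending chain of subvarieties of
$\mathcal{V}_M$. If a subvariety $\mathcal{W}$ were not finitely based over
$\mathcal{V}_M$, adding its equations one at a time would produce such a chain.
Since $\mathcal{V}_M$ is finitely based by Theorem \ref{komori}, so is
$\mathcal{W}$.

In particular, the equations valid in $\mathcal{W}$ are recursively enumerable. By
the claim, $\mathcal{P}\setminus\mathcal{D}_{\mathcal{W}}$ has finitely many minimal
elements, so $\mathcal{D}_{\mathcal{W}}$ is recursive. The elements of the algebras
$\mathbf{K}_t$ are given by finitely many rational numbers, and their operations and
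equality are computable, uniformly in $t$. By Theorem \ref{classification}, the
equations which fail in $\mathcal{W}$ are therefore recursively enumerable too.
\end{proof}

\section{The number of varieties of monadic MV-algebras}

For $d\ge1$, let $F_d$ be the tree with two inequivalent elements at distance $d$.
Then $F_d\le F_{d'}$ iff $d\mid d'$. We first compare our invariants with those
recalled in the Introduction.

\begin{example}\label{ex:two}
Consider the algebras of types $(\mathbf{S}_2^\omega,F_1)$ and
$(\mathbf{S}_2^\omega,F_2)$. Both are subdirectly irreducible and have width $2$.
Both are local, so their only Boolean elements are $0$ and $1$. In both of them the
constants form an infinite chain of rank $2$. However, $F_2$ occurs only in the
second algebra, so they generate different varieties. Explicitly, the inequality
$$\exists x\ominus\forall x\le(x\ominus\neg x)\vee(\neg x\ominus x)$$
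holds in the first algebra. There $u=(2,1,0)$, the left side lies in $H_1$, and no
value of $|2x-u|$ does. It fails in the second algebra for the element with values
$(1,1,0)$ and $(1,1,1)$.
\end{example}

The next proof follows the method used in \cite[Section 7]{DKM} for MV-algebras with
an idempotent endomorphism. One attaches an equation to each prime $p$, and refutes it
by an infinitesimal perturbation of the solution $1/p$ of $(p-1)x=\neg x$.

\begin{theorem}\label{continuum}
The variety $\mathcal{MMV}_2$ has $2^{\aleph_0}$ subvarieties. Consequently, for a
variety $\mathcal{V}$ of MV-algebras the following are equivalent:
\begin{enumerate}
\item $\mathcal{V}\ne\mathcal{MV}$;
\item $\mathcal{V}_M$ has countably many subvarieties;
\item all subvarieties of $\mathcal{V}_M$ are finitely based.
\end{enumerate}
\end{theorem}

\begin{proof}
For a prime $p$, let $\mathbf{P}_p\in\mathcal{MMV}_2$ be the algebra of type
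$(\mathbf{S}_p^\omega,F_p)$. Consider the inequality
$$(\ast_p)\qquad\exists x\ominus\forall x\le
((p-1)x\ominus\neg x)\vee(\neg x\ominus(p-1)x),$$
where $(p-1)x$ is the MV-sum. In every $\mathbf{P}_q$ the left side is infinitesimal.
If $q\ne p$, no value of the right side is infinitesimal, because $\mathbf{S}_q$
contains no solution of $(p-1)x=\neg x$. So $(\ast_p)$ holds in $\mathbf{P}_q$. In
$\mathbf{P}_p$, where $u=(p,p,0)$, let $x$ have values $(1,1,0)$ and $(1,1,1)$. Then
the left side is positive, and the right side vanishes at the first point. So
$(\ast_p)$ fails.

Hence distinct sets $P$ of primes give distinct varieties
$\Var(\{\mathbf{P}_p:p\in P\})$. As the language is finite, there are no more than
$2^{\aleph_0}$ varieties. The equivalence now follows from Theorem
\ref{finitebasis}.
\end{proof}

\begin{corollary}
Some varieties of monadic MV-algebras of width at most $2$ have no recursive
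axiomatization, and therefore have an undecidable equational theory.
\end{corollary}

Our last result shows that above $\mathbf{I}$ a variety is far from being determined
by its tame members. We use the complements of cycles, which form an antichain under
surjective homomorphisms of reflexive graphs. For this order on graphs see \cite{HR}.

\begin{theorem}
There are $2^{\aleph_0}$ varieties of monadic MV-algebras which contain $\mathbf{I}$
and have the same tame members.
\end{theorem}

\begin{proof}
Fix a non-archimedean ordered field $\mathbb{F}$, and let $C$ be its ring of finite
elements. Let $Q$ be a finite simple graph, whose vertices we take to be rational
numbers in $[0,1]$. Let $G_Q$ consist of the families $(f_v)_{v\in Q}$ of functions
$[0,1]_{\mathbb{F}}\to C$ such that:
\begin{enumerate}
\item each $f_v$ is given, on finitely many consecutive closed intervals, by linear
polynomials with coefficients in $C$;
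\item $f_v(w)-f_w(v)$ is infinitesimal for every edge $vw$ of $Q$.
\end{enumerate}
We regard such a family as a function on a disjoint union of copies $I_v$ of
$[0,1]_{\mathbb{F}}$. These functions form an $\ell$-group and attain their minima. So
$\A_Q=\Gamma(G_Q,1)$ belongs to $\mathcal{F}$. It has infinite rank and infinitely many
maximal ideals. On each $I_v$ the functions have the intermediate value property.
Hence, if $Q$ is connected, $\A_Q$ has no Boolean elements other than $0$ and $1$.

Define a diagram $T_Q$. Its vertices are the vertices of $Q$ and the ordered pairs
$(v,w)$ of distinct non-adjacent vertices. We put $v\perp w$ for $v\ne w$, and
$(v,w)\perp w$. The covers are $(Q,1)$ and all pairs $(\{(v,w),(w,v)\},0)$. Finally,
$\mathcal{Z}=\{Q\setminus\{v\}:v\in Q\}$.

\emph{Claim 1. The algebra $\A_Q$ realizes $T_Q$.} Let $g_v$ be a fixed positive
infinitesimal on $I_v$ and $0$ elsewhere. For each non-adjacent pair $\{v,w\}$, let
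$\chi$ be a rational piecewise linear function with values in $[0,1]$, equal to $1$ at
$v$ and to $0$ at the other vertices. Put $f_v=1$, $f_w=0$, and $f_z=\chi$ for all other
$z$. Then $f\in G_Q$, and we take $g_{(v,w)}=f$ and $g_{(w,v)}=1-f$.

\emph{Claim 2. If $\A_{Q'}$ realizes $T_Q$, then the complement of $Q$ is isomorphic to
a subgraph of the complement of $Q'$.} Put $\gamma=\forall\bigvee_{v\in Q}g_v>0$. The
function $g_v\wedge\gamma$ takes only the values $0$ and $\gamma$, so it is constant on
each copy $I_z$, $z\in Q'$. Hence there is exactly one $v=\pi(z)$ such that $g_v$ is
positive on $I_z$. The map $\pi:Q'\to Q$ is onto, by (D2). Suppose that $\pi(z)=v$ and
$\pi(z')=w$ are distinct and non-adjacent. Then $g_{(w,v)}$ vanishes on $I_z$, so
$g_{(v,w)}$ is nowhere infinitesimal on $I_z$. But $g_{(v,w)}$ vanishes on $I_{z'}$. So
$zz'$ is not an edge. Choosing one preimage of each vertex proves the claim.

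For $n\ge5$, let $Q_n$ be the complement of the $n$-cycle, which is connected. By the two
claims, $\A_{Q_m}$ realizes $T_{Q_n}$ iff $m=n$. Let $\mathcal{L}$ be the class of tame
algebras with no Boolean elements other than $0$ and $1$. No member of $\mathcal{L}$
realizes $T_{Q_n}$. Indeed, in a realization $g_{(v,w)}$ vanishes at some point, and at
another point it is at least a positive constant outside $J_0$. Lemma \ref{gap} then
gives a nontrivial $0$-clopen set.

For each nonempty $P\subseteq\{5,6,\dots\}$ put
$$\mathcal{W}_P=\Var(\mathcal{L}\cup\{\A_{Q_n}:n\in P\}).$$
By Lemma \ref{kappa}, $\A_{Q_n}\in\mathcal{W}_P$ iff $n\in P$. So these varieties are
distinct, and they contain $\mathbf{I}$ by Theorem \ref{omit}. An algebra in
$\mathcal{F}$ has a nontrivial Boolean element iff it realizes the diagram with two
vertices $0\perp1$, the cover $(\{0,1\},0)$, and $\mathcal{Z}=\{\{0\},\{1\}\}$. No
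generator of $\mathcal{W}_P$ realizes this diagram. By Lemma \ref{kappa} again, the tame
members of $\mathcal{W}_P$ are exactly the members of $\mathcal{L}$.
\end{proof}

We leave two questions open.

\medskip
\noindent\textbf{Problem 1.} Extend the family of algebras $\mathbf{K}_t$ to an explicit
family which provides generators for all varieties containing $\mathbf{I}$.

\medskip
\noindent\textbf{Problem 2.} Does every finitely based variety of monadic MV-algebras
have a decidable equational theory?

\end{document}
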